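\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}^n}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Osc}{\mathrm{Osc}}
\allowdisplaybreaks

\begin{document}

\title[A short proof of mixed weak type inequalities]{A short proof of mixed weak type inequalities for sparse forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quantitative mixed weak type inequalities of Iba\~nez-Firnkorn and Rivera-R\'ios for operators with a bilinear sparse bound and for their commutators. H\"older's inequality turns the sparse bound for $T$ into a sparse bound for $T(fv)/v$ with respect to the measure $uv$, and the endpoint estimate then follows from the layer cake formula. The same argument covers euclidean spaces and spaces of homogeneous type, and it gives smaller constants in both.
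\end{abstract}

\maketitle

\section{Introduction}

Mixed weak type inequalities are estimates of the form
\begin{equation}\label{eq:mixed}
uv\left(\left\{x:\frac{|T(fv)(x)|}{v(x)}>\lambda\right\}\right)\leq c\,C_{u,v}\int\frac{|f|}{\lambda}\,uv,\qquad\lambda>0,
\end{equation}
in which a weight enters the level set as well as the measure. The case $v=u^{-1}$ goes back to Muckenhoupt and Wheeden \cite{MW77}. Sawyer \cite{S85} proved \eqref{eq:mixed} for the maximal operator on the line when $u,v\in A_1$. Cruz-Uribe, Martell and P\'erez \cite{CUMP05} treated the maximal operator and Calder\'on--Zygmund operators in $\R$, with $u\in A_1$ and $v$ in $A_1$ or in $A_\infty(u)$, and Li, Ombrosi and P\'erez \cite{LOP19} reached $v\in A_\infty$. For commutators see \cite{BCP19}, and for recent versions with pairs of weights see \cite{ABP26}.

The size of $C_{u,v}$ was studied in \cite{OPR16} and then, by sparse domination, by Caldarelli and Rivera-R\'ios \cite{CRR20}. Iba\~nez-Firnkorn and Rivera-R\'ios \cite{IR} extended the latter work to bilinear sparse forms with Orlicz averages, to the associated commutators and to spaces of homogeneous type. Theirs is the only proof of these results that we know. It sorts the cubes by two dyadic parameters, proves two estimates for each class, and sums the smaller of the two. One of the estimates requires very sparse families and a construction of sets with bounded overlap that carry the mass of $f$. A sorting by size and a construction of this kind are also present in the simple proof by Nieraeth and Stockdale \cite{NS24} of the sharp $A_1$ bound for $v=1$.

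In this note we prove the five main theorems of \cite{IR} without any of these steps. The principal one, Theorem \ref{thm:T}, follows from two short lemmas. The only nonelementary fact behind it is the sharp reverse H\"older inequality, which is needed just for $r=1$. We number the theorems as in the arXiv version of \cite{IR}.

\subsection{Results in the euclidean setting}

The notation is explained in Section \ref{sec:prelim}. All the results assume that $A$ is a Young function and that
\begin{equation}\label{eq:hyp}
\begin{gathered}
1\leq p,r<\infty,\qquad q=2r-1,\qquad u\in A_1\cap RH_q,\qquad v\in A_p(u),\\
A\in B_a\quad\text{for every }a>r.
\end{gathered}
\end{equation}
The constants are expressed through
\[
K_u=\kappa_u[u]_{RH_q}[u]_{A_1},\qquad L=p+\log[v]_{A_p(u)}.
\]
Here $\kappa_u=1$ if $r>1$. If $r=1$, then $\kappa_u$ is the embedding constant used in \cite{IR}, defined in \eqref{eq:kappa} below. For $A(t)=t(1+\log^+t)^\gamma$, $\gamma\geq0$, it satisfies $\kappa_u\lesssim[u]_{A_\infty}^\gamma$.

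Fix dyadic lattices $\mathcal D_1,\dots,\mathcal D_N$ (usually $N=3^n$) and $\eta\in(0,1)$. We consider operators such that, for each $f$ in their domain and each bounded $g$ with bounded support, there are $\eta$-sparse families $\mathcal S_j\subset\mathcal D_j$ with
\begin{equation}\label{eq:sparse}
\left|\int T(f)g\right|\leq c_T\sum_{j=1}^N\sum_{Q\in\mathcal S_j}\av{f}_Q\|g\|_{A,Q}|Q|.
\end{equation}
Linearity is not needed, and the conclusions hold whenever $fv$ is in the domain.

\begin{teo}\label{thm:T}
Assume \eqref{eq:hyp} and \eqref{eq:sparse}. Then \eqref{eq:mixed} holds with
\[
C_{u,v}=K_u[uv]_{A_\infty}L
\]
and with $c$ depending only on $n,N,\eta,c_T,r$ and $A$.
\end{teo}

This implies \cite[Theorem 1.1]{IR}, where the constant is
\[
M\log\big(e+M[v]_{A_p(u)}\big),\qquad M=\kappa_u[u]_{RH_q}^{1+\frac q{4r}}[u]_{A_1}[uv]_{A_\infty},
\]
and $\kappa_u$ may grow with $u$ also when $r>1$. The factor $c$ obtained in the proofs of \cite{IR} depends on $p$, and we allow such factors when comparing constants. Remark \ref{rem:p} shows that in $\R$ they can be avoided.

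We turn to commutators. Let ${\bf b}=(b_1,\dots,b_m)$, where $b_i\in\Osc_{\exp L^{r_i}}$ and $r_i\geq1$, and put
\[
\rho=\sum_{i=1}^m\frac1{r_i},\qquad\|{\bf b}\|=\prod_{i=1}^m\|b_i\|_{\Osc_{\exp L^{r_i}}},\qquad\varphi_\rho(t)=t(1+\log^+t)^\rho.
\]
For $\sigma\subset\{1,\dots,m\}$, with complement $\sigma'$, let $|b-b_Q|_\sigma=\prod_{i\in\sigma}|b_i-(b_i)_Q|$. For $T_{\bf b}=[b_m,\dots[b_1,T]\dots]$ the hypothesis \eqref{eq:sparse} is replaced by
\begin{equation}\label{eq:sparseb}
\left|\int T_{\bf b}(f)g\right|\leq c_T\sum_{j=1}^N\sum_\sigma\sum_{Q\in\mathcal S_j}\av{f|b-b_Q|_\sigma}_Q\,\big\|g|b-b_Q|_{\sigma'}\big\|_{A,Q}|Q|,
\end{equation}
and the conclusion \eqref{eq:mixed} by
\begin{equation}\label{eq:mixedb}
uv\left(\left\{x:\frac{|T_{\bf b}(fv)(x)|}{v(x)}>\lambda\right\}\right)\leq c\,C_{u,v}\int\varphi_\rho\left(\frac{|f|\|{\bf b}\|}{\lambda}\right)uv.
\end{equation}

\begin{teo}\label{thm:Tb}
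Assume \eqref{eq:hyp} and \eqref{eq:sparseb}. Then \eqref{eq:mixedb} holds with
\[
C_{u,v}=K_u[uv]_{A_\infty}^{1+\rho}L\,\big(L+\log(K_u[uv]_{A_\infty})\big)^\rho,
\]
where $c$ now depends also on $m$ and the $r_i$.
\end{teo}

\begin{teo}\label{thm:Tbm}
Assume \eqref{eq:hyp}, and let $b\in BMO$. Suppose that the iterated commutator $T_b^m$ satisfies \eqref{eq:sparseb} with $b_1=\dots=b_m=b$ and with only the terms $\sigma=\emptyset$ and $\sigma'=\emptyset$ present. Then the conclusion of Theorem \ref{thm:Tb} holds with $\rho=m$ and with $\|b\|_{BMO}^m$ in place of $\|{\bf b}\|$.
\end{teo}

In \cite[Theorems 1.2 and 1.3]{IR} our $r$ and $\rho$ are called $s$ and $1/r$. There one assumes $B^{-1}(t)(\log t)^\rho\lesssim A^{-1}(t)$ for $t\geq e$, where $B$ is a Young function in $B_a$ for all $a>r$. Then $A(t)\leq B(ct)$ for large $t$, so \eqref{eq:hyp} holds, and $\kappa_u$ is at most a multiple of the corresponding constant for $B$. Our $C_{u,v}$ is controlled by the first summand of the constants in those theorems. In the second of them $[u]_{RH_q}$ is absent from the logarithm, and one absorbs $(1+\log[u]_{RH_q})^m$ into the spare factor $[u]_{RH_q}^{q/(4r)}$.

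\subsection{Results in spaces of homogeneous type}

Let $(X,d,\mu)$ be a quasi-metric space with a doubling Borel measure. As in \cite{IR}, balls are Borel sets of finite positive measure and the Lebesgue differentiation theorem is taken to hold. We read \eqref{eq:mixed}--\eqref{eq:mixedb} with $\mu$ in place of Lebesgue measure and with dyadic systems $\mathcal D_j$ on $X$. The factor $c$ may now depend on $X$, on the parameters of the systems and on $p$.

\begin{teo}\label{thm:TX}
Assume \eqref{eq:hyp} and \eqref{eq:sparse} on $X$. Then \eqref{eq:mixed} holds with
\[
C_{u,v}=K_u[uv]_{A_p}L.
\]
\end{teo}

\begin{teo}\label{thm:TbX}
Assume \eqref{eq:hyp} and \eqref{eq:sparseb} on $X$. Then \eqref{eq:mixedb} holds with
\[
C_{u,v}=K_u[uv]_{A_p}H_{uv}^\rho\,L\,\big(L+\log(K_u[uv]_{A_p}H_{uv})\big)^\rho,
\]
where $H_{uv}=[uv]_{A_\infty}\log(e+[uv]_{A_p})$.
\end{teo}

\begin{remark}
Both constants save a factor $[uv]_{A_\infty}$ with respect to \cite[Theorems 1.4 and 1.5]{IR}. In the second one, moreover, $H_{uv}^\rho$ replaces $([uv]_{A_p}[uv]_{A_\infty})^{m\rho}$. We use the sparse bounds for a single $\eta$, whereas in \cite{IR} it is chosen close to $1$ in terms of the weights.
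\end{remark}

Section \ref{sec:prelim} fixes the notation and lists the standard facts that we use. The theorems are proved in Section \ref{sec:proofs}. In Section \ref{sec:appl} we comment on the sparse hypotheses and on some particular cases.

\section{Preliminaries}\label{sec:prelim}

A weight is a locally integrable function that is positive almost everywhere. We write
\[
\av{f}^w_{Q,a}=\left(\frac1{w(Q)}\int_Q|f|^aw\right)^{1/a},
\]
omitting $a$ if $a=1$ and $w$ if $w=1$. The mean of $b$ over $Q$ is $b_Q$. Constants implicit in $\lesssim$ have the dependence allowed for $c$ in the theorems.

\subsection{Dyadic structures}

A dyadic lattice in $\R$ \cite{LN}, or a dyadic system on $X$ \cite{HK12}, is a countable family of sets, called cubes, any two of which are disjoint or nested. On $X$, each cube $Q$ lies in a ball $B_Q$ with $\mu(B_Q)\lesssim\mu(Q)$. We need no other property of them.

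A subfamily $\mathcal S$ is \emph{$\eta$-sparse} if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\geq\eta|Q|$. It is \emph{$\Lambda$-Carleson for $w$} if
\[
\sum_{Q\in\mathcal S,\,Q\subset R}w(Q)\leq\Lambda\,w(R)\qquad\text{for all }R\in\mathcal S.
\]

\subsection{Weights}

We use the constants
\begin{gather*}
[v]_{A_p(u)}=\sup_Q\av{v}^u_Q\big(\av{v^{-\frac1{p-1}}}^u_Q\big)^{p-1},\qquad
[u]_{RH_q}=\sup_Q\frac{\av{u}_{Q,q}}{\av{u}_Q},\\
[w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(w\chi_Q),
\end{gather*}
where $M$ is the Hardy--Littlewood maximal operator. For $p=1$ the last factor in $[v]_{A_p(u)}$ means $(\essinf_Qv)^{-1}$. We write $A_p=A_p(1)$. All these constants are at least $1$, and $[u]_{RH_1}=1$. Under \eqref{eq:hyp} one has $uv\in A_p$ \cite{CUMP05}, so the constants in the theorems are finite.

H\"older's inequality, applied to $|h|v^{1/p}\cdot v^{-1/p}$, gives
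\begin{equation}\label{eq:Ap}
\av{h}^u_Q\leq[v]_{A_p(u)}^{1/p}\av{h}^{uv}_{Q,p}.
\end{equation}
In $\R$ an $\eta$-sparse family is $\eta^{-1}[w]_{A_\infty}$-Carleson for $w$, by the usual computation
\begin{equation}\label{eq:packing}
\sum_{Q\in\mathcal S,\,Q\subset R}w(Q)\leq\frac1\eta\sum_{Q\in\mathcal S,\,Q\subset R}\av{w}_Q|E_Q|\leq\frac1\eta\int_RM(w\chi_R)\leq\frac{[w]_{A_\infty}}{\eta}w(R).
\end{equation}
The sharp reverse H\"older inequality \cite{HP13,HPR12} provides a dimensional constant $\tau\geq1$ such that every $w\in A_\infty$ satisfies
\begin{equation}\label{eq:RH}
\av{w}_{Q,\nu_w}\leq2\av{w}_Q,\qquad\nu_w=1+\frac1{\tau[w]_{A_\infty}}.
\end{equation}

On $X$ the suprema are taken over balls, and \eqref{eq:Ap} holds for balls. Reverse H\"older inequalities involve a fixed dilation $c_d\geq1$. For $q>1$ the constant $[u]_{RH_q}$ is the best one in $\av{u}_{B,q}\leq[u]_{RH_q}\av{u}_{c_dB}$. By \cite{HPR12}, inequality \eqref{eq:RH} becomes
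\begin{equation}\label{eq:RHX}
\av{w}_{B,\nu_w}\lesssim\av{w}_{c_dB},
\end{equation}
with $\tau$ depending only on $X$.

\subsection{Young functions and Orlicz averages}

A Young function is a convex nondecreasing function $A$ on $[0,\infty)$ with $A(0)=0$ and $A(\infty)=\infty$. We set
\[
\|f\|_{A(w),Q}=\inf\{t>0:\av{A(|f|/t)}^w_Q\leq1\},
\]
again omitting $w$ if $w=1$. The quantity $\|b\|_{\Osc_{\exp L^s}}$ is the supremum over cubes (balls, on $X$) of $\|b-b_Q\|_{\Psi,Q}$, where $\Psi(t)=e^{t^s}-1$.

The condition $A\in B_a$ means that $\int_1^\infty A(t)t^{-a-1}\,dt<\infty$. By monotonicity it implies that $A(t)\leq Ct^a$ for $t\geq1$, with some $C\geq1$. Then $A(t)\leq C(1+t^a)$ for all $t$, and convexity yields
\begin{equation}\label{eq:embed}
\|g\|_{A,Q}\leq2C\av{g}_{Q,a}.
\end{equation}
For $r=1$ we let $\kappa_u$ be the least constant $\geq1$ such that
\begin{equation}\label{eq:kappa}
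\|g\|_{A,Q}\leq\kappa_u\av{g}_{Q,(1+\nu_u)/2}
\end{equation}
for all $g$ and all cubes (balls, on $X$). If $A(t)=t(1+\log^+t)^\gamma$ and $1<a\leq2$, we may take $C=c_\gamma(a-1)^{-\gamma}$ in \eqref{eq:embed}. This gives $\kappa_u\lesssim[u]_{A_\infty}^\gamma$.

\section{Proofs of main results}\label{sec:proofs}

\subsection{Scheme of the proofs}

From now on $w=uv$. We test the sparse bound on a subset $G$ of the level set and rewrite it in terms of $w$. The result is a sum of terms $xy^{1/P}w(Q)$, where $x$ and $y$ are $w$-averages of $f$ and $\chi_G$, and $P\simeq L$. The two functions are separated by the trivial inequality
\begin{equation}\label{eq:young}
xy^{1/P}\leq x^{1+1/P}+y^{1+1/P},\qquad x,y\geq0.
\end{equation}
Once the cubes with a large average of $f$ are discarded, both $x$ and $y$ are bounded. The extra power $1/P$ then makes the layer cake integral converge, and its size $P$ is the logarithm in the theorem.

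Several ingredients are borrowed. Discarding a level set of a maximal function and absorbing $w(G)$ is the scheme of \cite{CRR20,IR}, which comes from \cite{DSLR}. That an unweighted $(1,P)$ sparse bound implies weak type $(1,1)$ is \cite[Theorem E]{CCDO}; Lemma \ref{lem:weak} is a quantitative form of this principle, with a direct proof. For $v=u^{-1}$ the weight is removed by a reverse H\"older inequality in \cite{CIMPR,CS}. Exponents of logarithmic size are used in \cite{LOP09,OPR16}. The layer cake formula is applied to averages of characteristic functions in \cite{NS24} and in \cite[Section 2]{BYY}; the latter contains the unweighted form of \eqref{eq:cake} for such functions and $\Phi(t)=t$.

\subsection{Proofs of the results in the euclidean setting}

\subsubsection{Lemmata}

The first lemma is the change of measure.

\begin{lemma}\label{lem:change}
Assume \eqref{eq:hyp}. For all $f$, $g$ and every cube $Q$,
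\[
\av{fv}_Q\|gu\|_{A,Q}|Q|\lesssim K_u\av{f}^w_Q\av{g}^w_{Q,6rL}\,w(Q).
\]
\end{lemma}

\begin{proof}
Let $\nu=q$ if $r>1$ and $\nu=\nu_u$ if $r=1$, and put $a=(r+\nu)/2>r$. We have
\begin{equation}\label{eq:two}
\|gu\|_{A,Q}\lesssim\kappa_u\av{gu}_{Q,a},\qquad\av{u}_{Q,\nu}\lesssim[u]_{RH_q}[u]_{A_1}\essinf_Qu.
\end{equation}
For $r>1$ this follows from \eqref{eq:embed} and the definitions, and for $r=1$ from \eqref{eq:kappa} and \eqref{eq:RH}.

Define $\theta$ by $\frac1a=\theta+\frac{1-\theta}\nu$. Then $\theta=\frac1{4a}$ if $r>1$ and $\theta=\frac1{2a}$ if $r=1$, so $1/\theta\leq6r$ in both cases. H\"older's inequality for $|g|u=(|g|^{1/\theta}u)^\theta u^{1-\theta}$ gives
\[
\av{gu}_{Q,a}\leq\av{g}^u_{Q,1/\theta}\av{u}_Q^\theta\av{u}_{Q,\nu}^{1-\theta}\leq\av{g}^u_{Q,6r}\av{u}_{Q,\nu}.
\]
Since $L\geq p$ and $L\geq\log[v]_{A_p(u)}$, inequality \eqref{eq:Ap} with $h=|g|^{6rL/p}$ gives
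\[
\av{g}^u_{Q,6r}\leq\av{g}^u_{Q,6rL/p}\leq[v]_{A_p(u)}^{1/(6rL)}\av{g}^w_{Q,6rL}\leq e\,\av{g}^w_{Q,6rL}.
\]
Thus $\|gu\|_{A,Q}\lesssim K_u\av{g}^w_{Q,6rL}\essinf_Qu$. Multiply by $\int_Q|f|v$ to conclude.
\end{proof}

The second lemma involves only the measure $w$. Given $P\geq1$ and $\rho\geq0$, let
\[
\Phi(t)=t\Big(1+\frac{\log^+t}{P}\Big)^\rho.
\]
This Young function satisfies $t\leq\Phi(t)\leq\varphi_\rho(t)$, $\Phi(1)=1$ and $\Phi(st)\leq\Phi(s)\Phi(t)$. The substitution $t=e^{-Ps}$ shows that
\begin{equation}\label{eq:integral}
\int_0^1t^{1/P}\Phi(1/t)\,dt=c_\rho P,\qquad c_\rho=\int_0^\infty e^{-s}(1+s)^\rho\,ds.
\end{equation}
Theorem \ref{thm:T} needs only $\rho=0$, in which case $\Phi(t)=t$ and $\|f\|_{\Phi(w),Q}=\av{f}^w_Q$.

\begin{lemma}\label{lem:weak}
Let $w(E)<\infty$. Suppose that for each measurable $G\subset E$ there are families $\mathcal S_j\subset\mathcal D_j$, $\Lambda$-Carleson for $w$, such that
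\begin{equation}\label{eq:test}
w(G)\leq\sum_{j=1}^N\sum_{Q\in\mathcal S_j}\|f\|_{\Phi(w),Q}\av{\chi_G}^w_{Q,P}\,w(Q).
\end{equation}
Then $w(E)\leq(N+1)\int\Phi(D|f|)w$, where $D=4c_\rho N\Lambda P$.
\end{lemma}

\begin{proof}
Write $\|h\|_Q=\|h\|_{\Phi(w),Q}$. If $\|h\|_Q>t$, then $w(Q)\leq\int_Q\Phi(|h|/t)w$. Take finitely many such cubes in $\mathcal D_j$ and sum over the maximal ones, which are disjoint. By exhaustion we get, for any $\Lambda$-Carleson family $\mathcal S\subset\mathcal D_j$,
\begin{equation}\label{eq:max}
w\Big(\bigcup_{\substack{Q\in\mathcal D_j\\ \|h\|_Q>t}}Q\Big)\leq\int\Phi\Big(\frac{|h|}t\Big)w,\qquad
\sum_{\substack{Q\in\mathcal S\\ \|h\|_Q>t}}w(Q)\leq\Lambda\int\Phi\Big(\frac{|h|}t\Big)w.
\end{equation}
Integrate the second inequality against $(1+\frac1P)t^{1/P}\,dt$ on $(0,1)$. By submultiplicativity and \eqref{eq:integral},
\begin{equation}\label{eq:cake}
\sum_{\substack{Q\in\mathcal S\\ \|h\|_Q\leq1}}\|h\|_Q^{1+1/P}w(Q)\leq2c_\rho\Lambda P\int\Phi(|h|)w=\frac D{2N}\int\Phi(|h|)w.
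\end{equation}

Let $I=\int\Phi(D|f|)w$. Let $\Omega$ be the union of the cubes of $\bigcup_j\mathcal D_j$ with $\|Df\|_Q>1$, and take $G=E\setminus\Omega$. By \eqref{eq:max}, $w(\Omega)\leq NI$. Only cubes that meet $G$ contribute to \eqref{eq:test}, and they satisfy $\|Df\|_Q\leq1$. Also $\av{\chi_G}^w_Q\leq\|\chi_G\|_Q\leq1$. Hence \eqref{eq:young}, followed by \eqref{eq:cake} for $h=Df$ and $h=\chi_G$, gives
\[
w(G)\leq\frac1D\sum_{j=1}^N\sum_{\substack{Q\in\mathcal S_j\\ Q\cap G\neq\emptyset}}\Big(\|Df\|_Q^{1+1/P}+\|\chi_G\|_Q^{1+1/P}\Big)w(Q)\leq\frac{I+w(G)}2.
\]
Therefore $w(G)\leq I$, and $w(E)\leq w(G)+w(\Omega)\leq(N+1)I$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:T}}

Let $E$ be a bounded measurable subset of $\{|T(fv)|>\lambda v\}$ on which $u$ is bounded. The level set is an increasing union of such sets, so it suffices to estimate $w(E)$. Given $G\subset E$, apply \eqref{eq:sparse} to $fv$ and $g=u\chi_G\,\overline{\operatorname{sgn}T(fv)}$. By Lemma \ref{lem:change},
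\[
\lambda\,w(G)\leq\int_G|T(fv)|u\leq cK_u\sum_{j=1}^N\sum_{Q\in\mathcal S_j}\av{f}^w_Q\av{\chi_G}^w_{Q,6rL}\,w(Q).
\]
This is \eqref{eq:test} for the function $cK_uf/\lambda$, with $\rho=0$ and $P=6rL$. Lemma \ref{lem:weak} yields
\begin{equation}\label{eq:final}
w(E)\lesssim K_u\Lambda L\int\frac{|f|}\lambda\,w,
\end{equation}
and by \eqref{eq:packing} we may take $\Lambda=\eta^{-1}[w]_{A_\infty}$.\qed

\subsubsection{Proof of Theorems \ref{thm:Tb} and \ref{thm:Tbm}}

By homogeneity we assume that every $b_i$ has norm one. For a cube $Q$ let $z_Q=\max_i|b_i-(b_i)_Q|^{r_i}$, so that $\av{e^{z_Q}}_Q\leq2m$. Put $H=(1+\rho)\nu_w'\simeq[w]_{A_\infty}$, where $\nu_w'$ is the conjugate exponent of $\nu_w$. H\"older's inequality and \eqref{eq:RH} give $\av{e^{z_Q/\nu_w'}}^w_Q\leq2\av{e^{z_Q}}_Q^{1/\nu_w'}$, and hence
\begin{equation}\label{eq:exp}
\av{e^{(1+\rho)z_Q/H}}^w_Q\leq4m.
\end{equation}

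Let $P=12rL$, $\xi=z_Q/H$ and $\beta=(1+\xi/P)^\rho$. The function $\beta$ controls all the products of symbols. Indeed, $z_Q\leq HP(1+\xi/P)$, so
\begin{equation}\label{eq:beta}
|b-b_Q|_\sigma\leq(HP)^{\sum_{i\in\sigma}1/r_i}\,\beta\qquad\text{for every }\sigma.
\end{equation}
We now remove $\beta$ from both averages. Since $\beta^P\leq e^{\rho\xi}$, the Cauchy--Schwarz inequality and \eqref{eq:exp} give
\[
\av{\beta\chi_G}^w_{Q,P/2}\leq4m\,\av{\chi_G}^w_{Q,P}.
\]
For $t\geq0$ we have $t\beta\leq\Phi(t)+e^{(1+\rho)\xi}$, as one sees by treating $t\geq e^\xi$ and $t<e^\xi$ separately. Taking $t=|f|/s$ with $s>\|f\|_{\Phi(w),Q}$ and averaging, we obtain
\[
\av{\beta f}^w_Q\leq(1+4m)\|f\|_{\Phi(w),Q}.
\]
Combine these two estimates with \eqref{eq:beta} and with Lemma \ref{lem:change} for $\beta f$ and $\beta\chi_G$. For every $\sigma$ we get
\[
\av{fv|b-b_Q|_\sigma}_Q\,\big\|u\chi_G|b-b_Q|_{\sigma'}\big\|_{A,Q}|Q|\lesssim K_u(HP)^\rho\|f\|_{\Phi(w),Q}\av{\chi_G}^w_{Q,P}\,w(Q).
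\]

Choose $E$ and $g$ as in the previous proof, with $T_{\bf b}$ in place of $T$. Then \eqref{eq:sparseb} gives \eqref{eq:test} for the function $cK_u(HP)^\rho f/\lambda$. Lemma \ref{lem:weak} and the inequality $\Phi(st)\leq\Phi(s)\varphi_\rho(t)$ yield
\begin{equation}\label{eq:finalb}
\begin{split}
w(E)&\lesssim\Phi\big(K_u\Lambda H^\rho P^{1+\rho}\big)\int\varphi_\rho\Big(\frac{|f|}\lambda\Big)w\\
&\lesssim K_u\Lambda H^\rho L\,\big(L+\log(K_u\Lambda H)\big)^\rho\int\varphi_\rho\Big(\frac{|f|}\lambda\Big)w.
\end{split}
\end{equation}
As $\Lambda\simeq H\simeq[w]_{A_\infty}$, this proves Theorem \ref{thm:Tb}.

Theorem \ref{thm:Tbm} is the case $b_i=b$, $r_i=1$. Its hypothesis implies \eqref{eq:sparseb}, and $\|b\|_{\Osc_{\exp L}}\lesssim\|b\|_{BMO}$ by the John--Nirenberg inequality.\qed

\subsection{Proofs of the results in spaces of homogeneous type}

\subsubsection{Lemmata}

Lemma \ref{lem:weak} uses only that the cubes of a system are nested or disjoint, so it holds on $X$. The other three inputs take the following form. Part (ii) is a standard estimate that also appears in \cite{IR}.

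\begin{lemma}\label{lem:X}
Assume \eqref{eq:hyp} on $X$. Then:
\begin{enumerate}
\item[(i)] Lemma \ref{lem:change} holds for dyadic cubes;
\item[(ii)] $\eta$-sparse families are $\Lambda$-Carleson for $w$, with $\Lambda\simeq[w]_{A_p}$;
\item[(iii)] for symbols of norm one, \eqref{eq:exp} holds for dyadic cubes with some $H\simeq H_{uv}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a dyadic cube and $B=B_Q$.

(i) The proof of Lemma \ref{lem:change} works on the ball $B$. Indeed, \eqref{eq:two} remains true because $\av{u}_{c_dB}\leq[u]_{A_1}\essinf_Bu$, and the rest is H\"older's inequality. Apply it to $g\chi_Q$. Since $A$ is convex and $\mu(B)\lesssim\mu(Q)$,
\[
\|gu\|_{A,Q}\lesssim\|gu\chi_Q\|_{A,B}\lesssim K_u\av{g\chi_Q}^w_{B,6rL}\essinf_Bu\leq K_u\av{g}^w_{Q,6rL}\essinf_Qu.
\]
Now multiply by $\int_Q|f|v\,d\mu$.

(ii) Use \eqref{eq:Ap} on the ball $c_dB$, with $(1,w)$ in place of $(u,v)$ and $h=\chi_S$. It shows that
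\begin{equation}\label{eq:doubling}
w(c_dB)\lesssim[w]_{A_p}w(S)\qquad\text{if }S\subset Q\text{ and }\mu(S)\geq\eta\mu(Q).
\end{equation}
In particular $w(Q)\lesssim[w]_{A_p}w(E_Q)$, and the sets $E_Q$ are disjoint.

(iii) We have $|(b_i)_Q-(b_i)_B|\lesssim\av{b_i-(b_i)_B}_B\lesssim1$, so $\av{e^{z_Q/c_1}}_B\lesssim1$ for a constant $c_1\geq1$. H\"older's inequality on $B$, \eqref{eq:RHX} and \eqref{eq:doubling} give
\[
\av{e^{z_Q/(c_1\nu_w')}}^w_Q\lesssim\frac{\mu(B)\av{w}_{B,\nu_w}}{w(Q)}\lesssim\frac{w(c_dB)}{w(Q)}\lesssim[w]_{A_p}.
\]
Thus the left side is at most $e^k$, with $1\leq k\simeq\log(e+[w]_{A_p})$. By Jensen's inequality, $\av{e^{z_Q/(c_1\nu_w'k)}}^w_Q\leq e\leq4m$. Take $H=(1+\rho)c_1\nu_w'k$.
\end{proof}

\subsubsection{Proof of Theorems \ref{thm:TX} and \ref{thm:TbX}}

The derivations of \eqref{eq:final} and \eqref{eq:finalb} used only Lemmas \ref{lem:change} and \ref{lem:weak}, the Carleson condition and \eqref{eq:exp}. Both inequalities therefore hold on $X$, with the values of $\Lambda$ and $H$ given by Lemma \ref{lem:X}.\qed

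\section{Sparse domination and applications of the main results}\label{sec:appl}

The hypotheses \eqref{eq:sparse} and \eqref{eq:sparseb} are verified for generalized H\"ormander operators and their commutators in \cite[Section 4]{IR}, in both settings; see also \cite{IR20}. We do not reprove these domination theorems, and our proofs do not use them. Combined with them, the results above give the applications in \cite{IR} with the smaller constants.

\begin{remark}
Nothing is lost by fixing the dyadic systems in advance; compare \cite[Section 2.1]{CRR20}. If they depend on $f$ and $g$, enlarge each $Q$ to a cube $Q'$ of comparable measure from one of finitely many fixed systems \cite{LN,HK12}. Unweighted averages over $Q$ are controlled by those over $Q'$. The new families, counted with multiplicity, are sparse with $E_{Q'}=E_Q$. Finally, $|(b_i)_Q-(b_i)_{Q'}|\lesssim1$ for symbols of norm one, which only costs a constant in \eqref{eq:beta}.
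\end{remark}

\begin{remark}
Let $A(t)=t$, $r=1$, $v=u^{-1}$ and $p=\nu_u'$ in Theorem \ref{thm:T}. Then $[v]_{A_p(u)}=[u]_{RH_{p'}}^p\leq2^p$ by \eqref{eq:RH}, so $C_{u,v}\lesssim[u]_{A_1}[u]_{A_\infty}$. This is the bound of \cite{CIMPR} in the Muckenhoupt--Wheeden inequality. Its consequence $[u]_{A_1}^2$ is sharp for the Hilbert transform \cite{LLOR}, so the power of $L$ in Theorem \ref{thm:T} cannot be lowered. On the other hand, like the theorem of \cite{IR}, ours does not recover for $v=1$ the sharp bound $[u]_{A_1}\log(e+[u]_{A_\infty})$ of \cite{HP13,NS24}.
\end{remark}

\begin{remark}\label{rem:p}
In Theorems \ref{thm:T}--\ref{thm:Tbm} one may replace $L$ by $\log(e+V)$, where $V=[v]_{A_p(u)}$, and keep $c$ independent of $p$. To see this, set $\ell_Q=\log v-u(Q)^{-1}\int_Qu\log v$. Jensen's inequality gives $\av{e^{\ell_Q}}^u_Q\leq V$, and then
\[
\av{|\ell_Q|}^u_Q=2\av{\ell_Q^+}^u_Q\leq2\log(1+V)\qquad\text{for every cube }Q.
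\]
The John--Nirenberg inequality holds with dimensional constants for every absolutely continuous Radon measure on $\R$ \cite{MMNO}. Applied to $u\,dx$, it gives $\av{e^{|\ell_Q|/(p_0-1)}}^u_Q\leq2$ for $p_0=1+c_n\log(1+V)$. Hence $[v]_{A_{p_0}(u)}\leq2^{p_0-1}V$, and it suffices to apply the theorems with $p_0$ in place of $p$.
\end{remark}

\end{document}
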